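\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\Cp}{C_{\mathrm{pub}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\set}[1]{\mathcal{#1}}

\begin{document}

\title{The Secrecy Capacity of Wiretap Channels with a Storage-Limited Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the secrecy capacity of every discrete memoryless wiretap channel when the eavesdropper can keep only $\mu$ bits per channel use. The answer is a single-letter max-min formula, which equals the Csisz\'ar--K\"orner capacity for large $\mu$ and the Shannon capacity for $\mu=0$. It holds without public discussion when the eavesdropper's working buffer is a vanishing fraction of the blocklength, and for a buffer of any positive fraction when one public message follows the transmission. The same formula gives the one-way secret key capacity of every finite source in the bounded-storage model. Closed forms are obtained for binary symmetric and Gaussian channels.
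\end{abstract}

\section{Introduction}

We study a wiretap channel $P_{YZ|X}$ over which Alice ($X$) sends a message $W$ to Bob ($Y$) while Eve ($Z$) listens. The classical theory lets Eve retain everything she receives. A real eavesdropper must store or forward her signal, and she can do so only at a finite rate. We ask for the largest secret rate when Eve keeps $\mu$ bits per channel use, computed as she likes and with full knowledge of the code. Leakage is measured in total variation.

Without a storage limit, the secrecy capacity is
\begin{equation}\label{eq:ck}
\CS=\max_{P_{VX}}\big(I(V;Y)-I(V;Z)\big)
\end{equation}
by the work of Wyner~\cite{wyner} and of Csisz\'ar and K\"orner~\cite{ck}. The Gaussian case is due to Leung-Yan-Cheong and Hellman~\cite{lh}. Yang, Schaefer, and Poor~\cite{ysp} obtained finite-blocklength bounds by applying privacy amplification to an ordinary channel code, and related secrecy to list decoding at Eve. All of these results give zero capacity as soon as Eve's channel is less noisy than Bob's.

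Limited storage is a second source of unconditional secrecy. It is the basis of Maurer's bounded-storage model~\cite{maurer,cm,dqw}, in which the channels are noiseless. Watanabe and Oohama~\cite{wo} combined the two resources for privacy amplification: Alice and Bob hold the same sequence, and Eve stores a compressed noisy version of it. Oohama and Santoso~\cite{os} used this model for side-channel attacks. Because Bob's observation is perfect there, the problem reduces to source coding with a helper~\cite{ak}. In the type II channel~\cite{ow}, Eve selects symbols but does not compress them. Compression by a relay has also been studied, under the assumption that the relay does not know the codebook~\cite{sssk}. To our knowledge, the capacity with a storage-limited Eve and a noisy Bob was not known.

\subsubsection*{Contributions}
We show that, for every discrete memoryless wiretap channel (DM-WTC), this capacity is
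\begin{equation}\label{eq:main}
\sC(\mu)=\sup_{P_{UVX}}\ \min_{P_{T|Z}}\Big\{I(V;Y|U)-I(V;T|U)+\big[I(U;Y)+I(Z;T|U)-\mu\big]^+\Big\}.
\end{equation}
Here $U\to V\to X\to(Y,Z)$, and $T$ is generated from $Z$ alone. No ordering between the two channels is assumed. The variable $T$ is Eve's compressed observation. The sum in brackets is the storage she needs for it when she exploits the redundancy of the code.

The main obstacle in the converse is a circularity. Eve's best compressor depends on the auxiliary variables of the code, and these variables are defined through the output of the compressor. We resolve it with a fixed-point argument. For achievability, one code must defeat all compressors at once. We use a superposition code whose short segments look memoryless, together with a single-letter entropy bound that survives a change of measure. We then derive the one-way secret key capacity of every finite source, and a closed form for the Gaussian channel at all signal-to-noise ratios.

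Our results are first-order. They do not narrow the gap between the second-order bounds in~\cite{ysp}.

\subsubsection*{Notation}
Logarithms are to base $2$, $[m]=\{1,\ldots,m\}$, and $[a]^+=\max\{a,0\}$. We write $h$ for the binary entropy, $*$ for binary convolution, and $d(\cdot,\cdot)$ for the total variation distance. Two standard continuity bounds will be used, both for $\tau\le 1/2$.
\begin{itemize}
\item If two laws of $(A,B)$ are within distance $\tau$, then their values of $H(A|B)$ differ by at most
\begin{equation}\label{eq:cont}
2\tau\log|\set A|+2h(\tau).
\end{equation}
\item If $T^n,T'^n\in\set T^n$ differ in an expected fraction at most $\tau$ of their positions, then for every $B$,
\begin{equation}\label{eq:couple}
|H(T^n|B)-H(T'^n|B)|\le n\big(h(\tau)+\tau\log|\set T|\big).
\end{equation}
\end{itemize}

\section{Channel Model and Secrecy Codes}

The channel is memoryless, and alphabets are finite unless stated otherwise. Eve has a working buffer and a long-term record.

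\begin{dfn}[Recorder]
Let $\mu\ge0$ and $\beta\in(0,\infty]$. A $(\mu,\beta)$-recorder of length $n$ has a buffer of $\lfloor\beta n\rfloor$ bits, initially zero. At time $i$ it applies a map to $Z_i$ and the buffer content. The map returns a new buffer content and a possibly empty binary string, which is appended to a write-only record. The final record has at most $n\mu$ bits. The maps are arbitrary. They may depend on $i$, on the code, and on a random variable $\Omega$ that is independent of the transmission. Eve's view $E$ consists of the final record and $\Omega$.
\end{dfn}

For $\beta=\infty$, the record is any function of $(Z^n,\Omega)$ with at most $n\mu$ bits, as in the bounded-storage model. Eve's later processing of $E$ is unrestricted.

\begin{dfn}[Secrecy codes]
An $(n,M,\epsilon,\delta)$ secrecy code with a public message consists of
\begin{itemize}
\item a message $W$ that is uniform on $[M]$;
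\item a randomized encoder $P_{X^nF|W}$, where $F$ takes finitely many values and is announced after the $n$ channel uses;
\item a decoder that recovers $W$ from $(Y^n,F)$ with error probability at most $\epsilon$.
\end{itemize}
For every $(\mu,\beta)$-recorder, the code must satisfy
\begin{equation}\label{eq:secrecy}
d(P_{WEF},P_WP_{EF})\le\delta .
\end{equation}
The code has no public message if $F$ is constant.
\end{dfn}

A rate $R$ is achievable if there are $(n,2^{\lceil nR\rceil},\epsilon_n,\delta_n)$ codes with $\epsilon_n,\delta_n\to0$. We denote the supremum of achievable rates by $\Cp(\mu,\beta)$, and by $C(\mu,\beta)$ when no public message is allowed. Both are nonincreasing in $\beta$, and $C\le\Cp$.

Without a public message, some limit on the buffer is needed. If $Z=Y$ and the buffer holds the whole block, Eve can run Bob's decoder and record one bit of $W$.

\section{Main Results}

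Let $\Phi(P_{UVX},Q)$ denote the expression in braces in~\eqref{eq:main}, where $Q=P_{T|Z}$. For $\lambda\in[0,1]$ and a given $P_{UVX}$, let
\begin{equation}
L_\lambda=\sup_Q\big(I(V;T|U)-\lambda I(Z;T|U)\big)\ge0 ,
\end{equation}
where $T$ takes finitely many values. We record three elementary facts.
\begin{enumerate}
\item[(F1)] It suffices to take $|\set T|=|\set Z|+1$. Indeed, $H(V|U,T)$ and $H(Z|U,T)$ are averages of continuous functions of the posterior $P_{Z|T}$, so the support lemma~\cite[App.~C]{ek} applies.
\item[(F2)] For fixed $\set T$, the function $\Phi$ is uniformly continuous in $(P_{UVX},Q)$, with a modulus that does not depend on the alphabets of $U$ and $V$. This follows from~\eqref{eq:cont}, since $\Phi$ involves only entropies and conditional entropies of $Y$ and $T$.
\item[(F3)] The pairs $(I(V;T|U),I(Z;T|U))$ form a compact convex set, because test channels can be mixed with the choice included in $T$. By the minimax theorem,
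\begin{equation}\label{eq:dual}
\min_Q\Phi(P_{UVX},Q)=\max_{0\le\lambda\le1}\big\{I(V;Y|U)+\lambda I(U;Y)-\lambda\mu-L_\lambda\big\}.
\end{equation}
\end{enumerate}

\subsection{Achievability Bound}

Replacing $V$ by $(U,V)$ does not change $\Phi$. In this subsection we therefore take $U$ to be a function of $V$. The alphabet $\set V$ is finite, but $\set Z$ may be the real line.

The first lemma bounds what any function of a segment of $Z$'s can reveal. For an exactly memoryless source it is the usual converse argument for coding with side information~\cite{ak,wz}. We need it for laws that are only close to memoryless.

\begin{lemma}\label{lem:robust}
For every $\eta>0$ there is a $\kappa>0$ with the following property. Let $\ell\ge1$, let $(V^\ell,Z^\ell)$ have a law $\tilde P$ with $D(\tilde P\|P_{VZ}^\ell)\le\ell\kappa$, and let $S$ be a function of $Z^\ell$ with finite range. Then, under $\tilde P$,
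\begin{equation}\label{eq:robust}
(1-\lambda)H(S|U^\ell)-H(S|V^\ell)\le\ell(L_\lambda+\eta).
\end{equation}
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:robust}. \end{IEEEproof}

A \emph{superposition codebook} is a family of words $v^m(j_1,j_2)$, $j_1\in[M_1]$, $j_2\in[M_2]$, whose images $u^m$ depend on $j_1$ only. We cut a block of length $m=K\ell$ into $K$ consecutive segments and write $Z_{(k)}$ for the $k$th segment of $Z^m$.

\begin{thm}\label{thm:list}
For every $K$ and $\eta>0$ there is a $c>0$ such that the following holds for all large $m=K\ell$. Let $F$ be a fixed or random superposition codebook, and let $J$ be a uniform index independent of $F$. Let $Z^m$ be the output of $P_{Z|V}$ for the input $V^m=v^m(J)$. Suppose that
\begin{equation}\label{eq:local}
P_{V_{(k)}}\le 2P_V^\ell\quad\text{pointwise, for every }k .
\end{equation}
Let $S=(g_k(Z_{(k)}))_{k\in[K]}$, where the maps $g_k$ are deterministic and the product of their range sizes is at most $2^{m\mu}$. If the lists $\set L(S,F)$ satisfy
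\begin{equation}\label{eq:listsize}
\log|\set L(S,F)|\le\log M_2+\lambda\log M_1-m(\lambda\mu+L_\lambda+\eta),
\end{equation}
then $\PP[J\in\set L(S,F)]\le2^{-cm}$.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:list}. \end{IEEEproof}

The proof uses the change-of-measure method of Tyagi and Watanabe~\cite{tw}. As in~\cite{ysp}, we then turn the channel code into a secrecy code by partitioning it. The partition will be chosen at random and disclosed only after Eve has recorded, so its description must be short. The next lemma is the standard existence result for extractors~\cite{rt}, stated for balanced maps so that they can be inverted at the encoder (cf.~\cite{cds}).

\begin{lemma}\label{lem:ext}
Let $M$ divide $N$, let $A\le N$ and $B$ be positive integers, and let $0<\xi<1$. Suppose that $M\le\xi^2A$ and $B\ge\xi^{-2}\ln N$. Then there are maps $\pi_1,\ldots,\pi_B:[N]\to[M]$, each with fibers of equal size, such that every $J$ with $\max_jP_J(j)\le1/A$ satisfies
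\[
\frac1B\sum_{b=1}^B d\big(P_{\pi_b(J)},P^{\mathrm{unif}}_{[M]}\big)\le\xi .
\]
\end{lemma}
\begin{IEEEproof}
By convexity we may take $J$ uniform on a set of size $A$. Draw the maps independently and uniformly among those with equal fibers. Fix the set, and fix a test $\set D\subset[B]\times[M]$. Consider the fraction of pairs $(b,j)$, with $j$ in the set, for which $(b,\pi_b(j))\in\set D$. Its mean is $|\set D|/(BM)$. By Hoeffding's bound for sampling without replacement~\cite{hoeffding}, it exceeds its mean by $\xi$ with probability at most $e^{-2\xi^2AB}$. There are at most $N^A2^{BM}<e^{2\xi^2AB}$ choices of the set and the test.
\end{IEEEproof}

\subsection{Converse Bounds}

We first construct an attack from an arbitrary test channel $Q$. Below, $T^n$ denotes the output of the memoryless channel $Q$ with input $Z^n$.

\begin{lemma}\label{lem:attack}
Let $\set Z$ be finite, let $\set X$ and $\set Y$ be arbitrary, and let $\beta>0$. Consider a sequence of codes that achieves rate $R$ with a public message. For every finite $\set T$ and every $\eta>0$ there is a $p>0$ such that the following holds for all large $n$. There is an event $\set G$, determined by $(F,X^n)$ and of probability at least $p$, such that conditionally on $\set G$, every $Q:\set Z\to\set T$ satisfies
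\begin{equation}\label{eq:attack}
nR\le I(W;Y^n|F)-I(W;T^n|F)+\big[I(Z^n;T^n|F)-n\mu\big]^++n\eta .
\end{equation}
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:attack}. \end{IEEEproof}

The proof passes to a subcode on which the relevant information densities concentrate, in the spirit of~\cite{gw}. Eve then simulates $Q$ by random binning~\cite{yag} and list-decodes the message, as in~\cite[Th.~8]{ysp}. It is essential that a single event $\set G$ serves all $Q$, because this lets us choose $Q$ after $\set G$.

\begin{thm}\label{thm:conv}
For every DM-WTC and every $\beta>0$, we have $\Cp(\mu,\beta)\le\sC(\mu)$.
\end{thm}
\begin{IEEEproof}
Fix $\eta>0$. By (F1) and (F2), there are finitely many test channels $Q_1,\ldots,Q_r$, each with $|\set Z|+1$ outputs, such that
\begin{equation}\label{eq:net}
\min_{j}\Phi(P_{UVX},Q_j)\le\min_Q\Phi(P_{UVX},Q)+\eta\le\sC(\mu)+\eta
\end{equation}
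for every $P_{UVX}$. For a probability vector $\nu$ on $[r]$, let $Q_\nu$ draw $j\sim\nu$, apply $Q_j$, and output $j$ together with the result. All the $Q_\nu$ have the same output alphabet $\set T$. Apply Lemma~\ref{lem:attack} to this alphabet, fix a large $n$, and condition on $\set G$. The conditioning does not affect the channel.

Generate $T^n$ with $Q_\nu$, and let $\iota$ be uniform on $[n]$ and independent of everything else. Set
\[
U=(\iota,F,Y^{\iota-1},T_{\iota+1}^n),\qquad V=(W,U),\qquad (X,Y,Z,T)=(X_\iota,Y_\iota,Z_\iota,T_\iota).
\]
These variables satisfy the required Markov relations. Denote the law of $(U,V,X)$ by $P^\nu$. Telescoping the entropies $H(Y^{i},T_{i+1}^n|F)$ gives
\begin{equation}\label{eq:tele}
H(T^n|F)-H(Y^n|F)=n\big(H(T|U)-H(Y|U)\big).
\end{equation}
The same identity holds with $(W,F)$ in place of $F$ and $V$ in place of $U$. Subtracting the two identities, we obtain
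\begin{equation}\label{eq:sum}
I(W;Y^n|F)-I(W;T^n|F)=n\big(I(V;Y|U)-I(V;T|U)\big).
\end{equation}
Moreover, $H(Y^n|F)\le nH(Y)$ and $H(T^n|Z^n,F)=nH(T|Z,U)$. Hence~\eqref{eq:tele} also yields
\begin{equation}
I(Z^n;T^n|F)\le n\big(I(U;Y)+I(Z;T|U)\big).
\end{equation}
Substituting into~\eqref{eq:attack}, we find that
\begin{equation}\label{eq:diag}
R\le\Phi(P^\nu,Q_\nu)+\eta\qquad\text{for every }\nu .
\end{equation}

We cannot minimize over the second argument in~\eqref{eq:diag} directly, because $P^\nu$ changes with $\nu$. Consider instead $\psi(\nu,\nu')=\Phi(P^\nu,Q_{\nu'})$. Since $n$ is fixed and all alphabets are finite, $\psi$ is continuous. It is convex in $\nu'$, because $I(V;T|U)$ and $I(Z;T|U)$ are linear in $\nu'$. The correspondence $\nu\mapsto\arg\min_{\nu'}\psi(\nu,\nu')$ therefore has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $\nu^*$. For this point,
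\[
\Phi(P^{\nu^*},Q_{\nu^*})\le\min_j\Phi(P^{\nu^*},Q_j)\le\sC(\mu)+\eta
\]
by~\eqref{eq:net}. Thus $R\le\sC(\mu)+2\eta$.
\end{IEEEproof}

\begin{rem}\label{rem:fixed}
Suppose that a test channel $Q$ has Shannon capacity at most $\mu$. Then the bracket in~\eqref{eq:attack} vanishes. By~\eqref{eq:sum}, $\Cp(\mu,\beta)$ is at most the ordinary secrecy capacity of the wiretap channel $X\to(Y,T)$.
\end{rem}

\subsection{Capacity Theorems}

\subsubsection{DM-WTC}

\begin{thm}\label{thm:main}
For every DM-WTC, every $\mu\ge0$, and every $\beta\in(0,\infty]$,
\begin{equation}
\lim_{\beta'\downarrow0}C(\mu,\beta')=\Cp(\mu,\beta)=\sC(\mu).
\end{equation}
\end{thm}
\begin{IEEEproof}
The converse is Theorem~\ref{thm:conv}. For achievability, see Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{rem}
By~\eqref{eq:dual}, the function $\sC$ is convex, nonincreasing, and $1$-Lipschitz. The choices $\lambda=0$ and $\lambda=1$ give $\sC(\mu)\ge\max\{\CS,C_{\mathrm B}-\mu\}$, where $C_{\mathrm B}$ is the Shannon capacity of Bob's channel. These are the rates obtained from noise alone and from limited storage alone. We have $\sC(0)=C_{\mathrm B}$, and $\sC(\mu)=\CS$ for $\mu\ge\log|\set Z|$ by Remark~\ref{rem:fixed} with $T=Z$.
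\end{rem}

\begin{rem}
The formula can be computed to any prescribed accuracy. Partition the simplex on $\set X$ into small convex cells. Replace $U$ by the cell of $P_{X|U}$, and replace $V$ by the pair of cells of $P_{X|U}$ and $P_{X|V}$. For $|\set T|=|\set Z|+1$, this changes $\Phi$ by an amount that tends to zero with the cell diameter, uniformly in $P_{UVX}$ and $Q$.
\end{rem}

\subsubsection{Secret key agreement}
Suppose instead that $(X^n,Y^n,Z^n)$ is an i.i.d.\ source with law $P_{XYZ}$. After Eve has recorded, Alice computes a key $W$ and one public message $F$ from $X^n$ and local randomness. Bob must recover $W$ from $(Y^n,F)$. Secrecy is defined by~\eqref{eq:secrecy}, with the uniform law in place of $P_W$.

\begin{cor}\label{cor:source}
For every finite source and every $\beta\in(0,\infty]$, the one-way secret key capacity is given by~\eqref{eq:main}, with the supremum restricted to laws $P_{UVX}$ whose $X$-marginal is $P_X$.
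\end{cor}
\begin{IEEEproof}
In the public-message code of Appendix~\ref{app:main}, the input $X^n$ has exactly the law $P_X^n$. Alice can therefore draw $(W,F)$ from its conditional law given the source sequence. This proves achievability.

The proofs of Lemma~\ref{lem:attack} and Theorem~\ref{thm:conv} apply to key agreement without change. Conditionally on $\set G$, the law of $X^n$ is within divergence $\log(1/p)$ of $P_X^n$. Hence the law of $X_\iota$ tends to $P_X$. By (F2), replacing $P^{\nu^*}$ by $P_XP^{\nu^*}_{UV|X}$ changes $\Phi$ by $o(1)$.
\end{IEEEproof}

For large $\mu$ this is the one-way capacity of Ahlswede and Csisz\'ar~\cite{ac}. The case $Y=X$ is the setting of~\cite{wo}.

\subsubsection{Gaussian wiretap channel}
Let $Y$ and $Z$ be obtained from $X$ by adding Gaussian noise of variances $N_1$ and $N_2$, respectively. Every transmitted word must satisfy $\|x^n\|^2\le nP$. We do not assume that $N_1<N_2$.

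\begin{thm}\label{thm:gauss}
For every $\mu\ge0$ and $\beta\in(0,\infty]$, both $\lim_{\beta'\downarrow0}C(\mu,\beta')$ and $\Cp(\mu,\beta)$ equal
\begin{equation}\label{eq:gauss}
\left[\frac12\log\Big(1+\frac P{N_1}\Big)-\frac12\log\Big(1+\frac P{N_2}\Big)+\frac12\log\Big(1+2^{-2\mu}\frac P{N_2}\Big)\right]^+ .
\end{equation}
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:gauss}. \end{IEEEproof}

\subsection{Numerical Results and Discussions}

Table~\ref{tab} evaluates~\eqref{eq:gauss}. Its first row uses the channel of~\cite[Fig.~1]{ysp}. When the two receivers have the same noise level, the classical capacity is zero, but~\eqref{eq:gauss} is positive for every finite $\mu$. When Eve has a $6$~dB advantage, as in the last row, the capacity stays positive up to $\mu\approx0.50$, although $C_{\mathrm B}\approx0.29$.

\begin{table}[h]
\centering
\caption{Secrecy capacity of the Gaussian channel, in bits per channel use}\label{tab}
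\begin{tabular}{cc|ccccc}
$P/N_1$ & $P/N_2$ & $\mu=0$ & $\mu=0.25$ & $\mu=0.5$ & $\mu=1$ & $\mu=\infty$\\ \hline
$3$ dB & $-3$ dB & 0.791 & 0.717 & 0.660 & 0.583 & 0.498\\
$3$ dB & $3$ dB & 0.791 & 0.635 & 0.499 & 0.292 & 0\\
$-3$ dB & $3$ dB & 0.293 & 0.136 & 0.001 & 0 & 0
\end{tabular}
\end{table}

Next, let Bob and Eve have binary symmetric channels (BSCs) with crossover probabilities $p_1,p_2\le1/2$. Define $\gamma(r)=1-h(p_2*h^{-1}(1-r))$ for $r\in[0,1]$. Then
\begin{equation}
\sC(\mu)=\big[1-h(p_1)-\gamma(\mu)\big]^+,\qquad 0\le\mu\le1 .
\end{equation}
For the lower bound, take $U$ constant and $V=X$ uniform. By Mrs.\ Gerber's lemma~\cite{mgl}, $I(X;T)\le\gamma(I(Z;T))$, and $\gamma$ is concave with slope in $[0,1]$. For the upper bound, apply Remark~\ref{rem:fixed} to a BSC of capacity $\mu$.

A second example shows what $U$ does. Let $X=(X_1,X_2)$ be a pair of bits. Bob sees $X_1$ through a BSC of capacity $c$, and sees $X_2$ without noise. Eve sees $X_1$ without noise, and sees $X_2$ through a BSC with crossover probability $p_2$. Then
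\begin{equation}
\sC(\mu)=1-\gamma(\mu-c),\qquad c\le\mu\le1+c .
\end{equation}
The lower bound follows as before, with $X$ uniform, $U=X_1$, and $V=X$. The upper bound follows from Remark~\ref{rem:fixed}, with two parallel BSCs of capacities $c$ and $\mu-c$. In the classical model the first subchannel is useless, since Eve observes its input. Here it is worth $c$ bits of her storage.

Several questions remain open. We have not determined $C(\mu,\beta)$ for a fixed $\beta$, nor the behavior at fixed nonzero $\epsilon$ and $\delta$. We know of no cardinality bound on $U$ and $V$ that attains~\eqref{eq:main} exactly. Finally, we have limited neither the memory of Alice and Bob nor the length of the public message.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

Fix $\theta\in(0,1/2)$ and let $m=\lceil(1-\theta)\ell\rceil$. Relabel the coordinates by an independent uniform permutation $\Pi$. In~\eqref{eq:a1}--\eqref{eq:a3}, every quantity that involves a block of coordinates is conditioned on $\Pi$. Discarding the last $\ell-m$ coordinates bounds the left-hand side of~\eqref{eq:robust} by
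\begin{equation}\label{eq:a1}
I(V^m;S|U^m)-\lambda H(S|U^m)+\theta\ell\log|\set V| .
\end{equation}
Let $\iota$ be uniform on $[m]$, write $(\bar U,\bar V,\bar Z)=(U_\iota,V_\iota,Z_\iota)$, and set
\[
T=(\Pi,\iota,S,V^{\iota-1},U_{\iota+1}^m),\qquad G=(\Pi,\iota,V^{\iota-1},Z^{\iota-1},U_{\iota+1}^m).
\]
Note that $T$ is a function of $(S,G)$. The chain rule gives
\begin{align}
I(V^m;S|U^m)&\le m\,I(\bar V;T|\bar U),\label{eq:a2}\\
H(S|U^m)&\ge I(V^m,Z^m;S|U^m)\ge m\,I(\bar Z;S|\bar U,G)\notag\\
&\ge m\big(I(\bar Z;T|\bar U)-I(\bar V,\bar Z;G)\big).\label{eq:a3}
\end{align}

We next show that these single-letter variables almost have the intended law. Consider the averaged conditional divergences
\[
a_i=D\big(\tilde P_{V_iZ_i|V^{i-1}Z^{i-1}\Pi}\big\|P_{VZ}\big),\qquad
b_i=D\big(\tilde P_{V_i|V^{i-1}Z^\ell\Pi}\big\|P_{V|Z=Z_i}\big).
\]
By the chain rule, each sequence sums to at most $\ell\kappa$. Each is nondecreasing, because the order is uniform and extra conditioning cannot decrease an averaged divergence. Since $\ell-m+1\ge\theta\ell$, it follows that $a_m,b_m\le\kappa/\theta$.

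By symmetry, the same bounds hold for any one of the first $m$ coordinates conditioned on the other $m-1$. Removing conditioning and using convexity, we obtain
\[
I(\bar V,\bar Z;G)\le\frac\kappa\theta,\qquad
D(\tilde P_{\bar Z}\|P_Z)\le\frac\kappa\theta,\qquad
D(\tilde P_{\bar V|\bar ZT}\|P_{V|Z})\le\frac\kappa\theta .
\]
For the last bound we used that $(\bar Z,T)$ is a function of $\Pi$, $\iota$, $Z^\ell$, and $(V_i)_{i\in[m]\setminus\{\iota\}}$. The last two bounds imply
\begin{equation}\label{eq:a4}
D\big(\tilde P_{\bar V\bar ZT}\big\|P_{VZ}\tilde P_{T|\bar Z}\big)\le2\kappa/\theta .
\end{equation}
If $\set Z$ is finite, then Pinsker's inequality and~\eqref{eq:cont} give
\begin{equation}\label{eq:a5}
I(\bar V;T|\bar U)-\lambda I(\bar Z;T|\bar U)\le L_\lambda+\omega(\kappa/\theta),
\end{equation}
where $\omega$ depends only on $P_{VZ}$ and $\omega(t)\to0$ as $t\to0$.

If $\set Z$ is the real line, fix $\rho>0$. Let $q(z)$ be the cell containing $P_{V|Z=z}$ in a partition of the simplex on $\set V$ into $(1/\rho)^{O(1)}$ convex cells of diameter at most $\rho$. Replacing $\bar Z$ by $q(\bar Z)$ can only increase the left-hand side of~\eqref{eq:a5}. By~\eqref{eq:a4}, the law of $(\bar V,q(\bar Z),T)$ is within $\rho+\sqrt{\kappa/\theta}$ of a law under which $T$ is generated from $q(Z)$ alone. Such a $T$ is admissible in the definition of $L_\lambda$, and satisfies $I(Z;T|U)=I(q(Z);T|U)$. Taking $\rho=\sqrt{\kappa/\theta}$, the error in~\eqref{eq:cont} is $O(\rho\log(1/\rho))$. So~\eqref{eq:a5} holds in this case too.

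Combining~\eqref{eq:a1}--\eqref{eq:a3} with~\eqref{eq:a5} bounds the left-hand side of~\eqref{eq:robust} by
\[
\ell\big(L_\lambda+\omega(\kappa/\theta)+\kappa/\theta+\theta\log|\set V|\big).
\]
Choose first $\theta$ and then $\kappa$ small enough.

\subsection{Proof of Theorem~\ref{thm:list}}\label{app:list}

Write $S_k=g_k(Z_{(k)})$. Suppose that the event $\{J\in\set L(S,F)\}$ has probability greater than $2^{-cm}$. Let $\tilde P$ be the law conditioned on this event, so that $\tilde P\le2^{cm}P$. All entropies below are computed under $\tilde P$.

Since $J$ is uniform and independent of $F$ under $P$,
\begin{equation}\label{eq:b1}
H(J|F)\ge\log(M_1M_2)-cm .
\end{equation}
Under $P$, the $S_k$ are independent given $(J,F)$, and the law of $S_k$ depends only on $V_{(k)}$. Therefore
\begin{align}
cm&\ge D(\tilde P_{S|JF}\|P_{S|JF})
=\sum_k\tilde{\mathbb E}\big[-\log P(S_k|V_{(k)})\big]-H(S|J,F)\notag\\
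&\ge\sum_kH(S_k|V_{(k)})-H(S|J,F).\label{eq:b2}
\end{align}
We have two bounds on $H(S|F)$. The range of $S$ gives $H(S|F)\le m\mu$. Revealing the first component of $J$ gives $H(S|F)\le\log M_1+\sum_kH(S_k|U_{(k)})$. Weighting them by $\lambda$ and $1-\lambda$, we get
\begin{equation}\label{eq:b3}
H(S|F)\le\lambda m\mu+(1-\lambda)\Big(\log M_1+\sum_kH(S_k|U_{(k)})\Big).
\end{equation}
By~\eqref{eq:local}, each segment satisfies $D(\tilde P_{V_{(k)}Z_{(k)}}\|P_{VZ}^\ell)\le cm+1$. Choose $c<\eta/4$ such that $2cK$ is at most the constant $\kappa$ that Lemma~\ref{lem:robust} gives for $\eta/2$. For large $m$ the lemma then applies to every segment. Together with~\eqref{eq:b1}--\eqref{eq:b3}, it gives
\begin{align*}
H(J|S,F)&=H(J|F)-H(S|F)+H(S|J,F)\\
&\ge\log M_2+\lambda\log M_1-m(\lambda\mu+L_\lambda+\eta/2+2c).
\end{align*}
This contradicts~\eqref{eq:listsize}, because $J\in\set L(S,F)$ with probability one under $\tilde P$.

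\subsection{Proof of Lemma~\ref{lem:attack}}\label{app:attack}

Choose a constant $K$ such that $\lceil n/K\rceil$ symbols of $\set Z$ fit in the buffer for all large $n$. Cut the block into $K$ segments of at most this length.

The terms in~\eqref{eq:attack} depend on $Q$ only through conditional entropies of $T^n$. By~\eqref{eq:couple}, it suffices to prove~\eqref{eq:attack}, with $\eta/2$ in place of $\eta$, for all $Q$ in a sufficiently dense finite set $\set Q$ that does not depend on $n$. We may assume that all entries of these channels are at least some $q_0>0$. Fix a small $\theta>0$.

\subsubsection*{The event $\set G$}
For $Q\in\set Q$ and $k\in[K]$, define
\[
A_k=-\log P\big(T_{(k)}\big|T_{(1)},\ldots,T_{(k-1)},F\big),\qquad
B_k=-\log Q\big(T_{(k)}\big|Z_{(k)}\big),
\]
where $P$ is the unconditioned law induced by the code and $Q$. Both variables lie in $[0,n\log(1/q_0)]$. Given $(F,X^n)$, the pairs $(Z_i,T_i)$ are independent. Changing one pair changes $A_k$ or $B_k$ by at most $2\log(1/q_0)$. By the bounded differences inequality, each variable is within $\theta n$ of its conditional mean with probability $1-o(1)$, uniformly in $(F,X^n)$.

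Classify the values of $(F,X^n)$ by rounding these $2K|\set Q|$ conditional means down to multiples of $\theta n$. The number of classes is bounded independently of $n$. Let $\set G$ be the most likely class, so that $\PP[\set G]\ge p$ for a constant $p>0$.

From now on we condition on $\set G$, denote the conditioned law by $\tilde P$, and fix $Q\in\set Q$. Let $a_k$ and $b_k$ be the means of $A_k$ and $B_k$ under $\tilde P$. With probability $1-o(1)$,
\begin{equation}\label{eq:c1}
|A_k-a_k|\le2\theta n\quad\text{and}\quad|B_k-b_k|\le2\theta n\qquad\text{for all }k .
\end{equation}
We have $a_k\ge H(T_{(k)}|T_{(1)},\ldots,T_{(k-1)},F)\ge b_k$, and
\begin{equation}\label{eq:c2}
\sum_k(a_k-b_k)=I(Z^n;T^n|F)+D(\tilde P_{T^n|F}\|P_{T^n|F})\le I(Z^n;T^n|F)+\log\frac1p .
\end{equation}

\subsubsection*{The recorder}
Let $m_k=\lceil a_k+3\theta n\rceil$ and $m'_k=\lfloor[b_k-3\theta n]^+\rfloor$. Let $\phi_k$ be a uniformly random map from the possible values of $T_{(k)}$ to $\{0,1\}^{m_k}$.

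Consider first an ideal experiment, in which $T^n$ is drawn from $Q$ and $\Gamma_k$ denotes the first $m'_k$ bits of $\phi_k(T_{(k)})$. This experiment has two properties.
\begin{itemize}
\item The vector $(\Gamma_1,\ldots,\Gamma_K)$ is within distance $o(1)$ of being uniform and independent of $(W,F,X^n,Z^n)$ and the maps $\phi_k$. This follows from~\eqref{eq:c1} and the leftover hash lemma, since the segments of $T^n$ are independent given $Z^n$.
\item The sequence $T^n$ can be recovered from $F$ and the values $\phi_k(T_{(k)})$ with error probability $o(1)$. Indeed, given $F$ and the earlier segments, at most $2^{a_k+2\theta n}$ candidates for $T_{(k)}$ satisfy~\eqref{eq:c1}. So the segments can be decoded in order.
\end{itemize}

In the real experiment, the maps $\phi_k$ and independent uniform strings $\Gamma_k$ are part of $\Omega$. The recorder buffers $Z_{(k)}$ and draws $T_{(k)}$ from its ideal conditional law given $(Z_{(k)},\phi_k,\Gamma_k)$, or arbitrarily if this law is undefined. It then writes the last $m_k-m'_k$ bits of $\phi_k(T_{(k)})$, as long as the record has room. The recorder does not use $F$. By the first property, the two experiments are within distance $o(1)$ of each other. By~\eqref{eq:c2}, the number of bits that do not fit in the record is at most
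\[
\Delta=\big[I(Z^n;T^n|F)-n\mu\big]^++6K\theta n+O(1).
\]

\subsubsection*{List decoding}
Eve tries every value of the missing bits and decodes a candidate for $T^n$ from each. For each candidate she lists all messages $w$ with
\[
-\log\tilde P(w|T^n,F)\le H(W|T^n,F)+\theta n .
\]
The total list size $L$ satisfies $\log L\le H(W|T^n,F)+\theta n+\Delta$. By Markov's inequality, the list contains $W$ with $\tilde P$-probability at least $\theta/(R+2\theta)-o(1)$. Its unconditioned success probability is at least $p$ times this value, and so is bounded away from zero.

On the other hand,~\eqref{eq:secrecy} bounds the success probability by $L/M+\delta_n$. Since $\delta_n\to0$, we get $nR\le\log L+O(1)$. Finally, Bob's error probability under $\tilde P$ is at most $\epsilon_n/p$. Fano's inequality gives $H(W|Y^n,F)=o(n)$, and hence
\[
H(W|T^n,F)=I(W;Y^n|F)-I(W;T^n|F)+o(n).
\]
Choosing $\theta$ with $(6K+1)\theta<\eta/2$ completes the proof.

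\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $P_{UVX}$, with $U$ a function of $V$, and fix $\lambda\in[0,1]$. By~\eqref{eq:dual}, it suffices to achieve every rate $R$ with
\[
0<R<R^*:=I(V;Y|U)+\lambda I(U;Y)-\lambda\mu-L_\lambda .
\]
Choose $\eta>0$ with $6\eta<R^*-R$. Since $R^*\le I(V;Y)$, we have $\eta<I(V;Y)$. Set
\[
R_2=[I(V;Y|U)-\eta]^+,\qquad R_1=I(V;Y)-R_2-\eta/2 .
\]
Then $R_1>0$, $R_1\ge I(U;Y)-\eta/2$, and $R_1+R_2<I(V;Y)$. Moreover, either $R_2=0$ or $R_2<I(V;Y|U)$. We first treat codes without a public message.

\subsubsection*{The channel code}
Let $p_0$ be the smallest positive value of $P_V$, and choose $K$ with $KR_1>2\log(1/p_0)$. Let $m=K\ell$ be the largest multiple of $K$ not exceeding $n-\sqrt n$, and let $M_i=2^{\lfloor mR_i\rfloor}$. Draw $M_1$ words from $P_U^m$, and for each of them draw $M_2$ words from $P_{V|U}^m$. Alice sends the word with uniform index $J$ through $P_{X|V}$. By the standard analysis of superposition coding~\cite[Ch.~5]{ek}, Bob recovers $J$ with an average error probability that tends to zero.

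Fix $k$ and a word $v^\ell$ of positive probability. The fraction of codewords whose $k$th segment is $v^\ell$ is an average of $M_1$ independent variables in $[0,1]$. Its mean is $P_V^\ell(v^\ell)\ge2^{-mR_1/2}$. By the Chernoff bound, it exceeds twice its mean with doubly exponentially small probability. We can thus fix a codebook that has vanishing error probability and satisfies~\eqref{eq:local}.

\subsubsection*{Eve's uncertainty}
Fix a recorder and a value of $\Omega$. Let $\Sigma$ list the buffer content at the end of each segment and the number of bits written during each segment. It takes at most $2^{K\beta n}(n\mu+1)^K$ values. Let $E_0$ consist of $\Sigma$ and the record at time $m$.

For a possible value $\sigma$ of $\Sigma$, let $g_k^\sigma(z^\ell)$ be the string written in segment $k$ when the buffer starts as specified by $\sigma$ and the input is $z^\ell$. If this string does not have the length specified by $\sigma$, replace it by a string of zeros of that length. On the event $\{\Sigma=\sigma\}$, the record at time $m$ is $(g_k^\sigma(Z_{(k)}))_k$. For large $n$, the product of the range sizes of these maps is at most $2^{n\mu}\le2^{m(\mu+\eta)}$.

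Let $R'=R^*-4\eta$ and $\set L(e)=\{j:P_{J|E_0}(j|e)\ge2^{-mR'}\}$. For large $n$, these lists satisfy~\eqref{eq:listsize} with $\mu+\eta$ in place of $\mu$. Theorem~\ref{thm:list} and a union bound over $\sigma$ give
\begin{equation}\label{eq:d1}
\zeta_n:=\PP[J\in\set L(E_0)]\le2^{K\beta n}(n\mu+1)^K2^{-cm}.
\end{equation}
If $\beta<c/K$, this tends to zero uniformly over recorders and values of $\Omega$.

\subsubsection*{Privacy amplification}
Apply Lemma~\ref{lem:ext} with $N=M_1M_2$, $M=2^{\lceil nR\rceil}$, $A=\lfloor2^{mR'-1}\rfloor$, $\xi=1/n$, and $B=O(n^3)$. Alice draws a uniform seed $b\in[B]$ and then draws $J$ uniformly from $\pi_b^{-1}(W)$. Thus $J$ is uniform and independent of $b$, and $W=\pi_b(J)$. She sends $b$ in the last $n-m\ge\sqrt n$ channel uses. Since $I(V;Y)>0$, Bob recovers $b$, and hence $W$, with vanishing error probability.

The pair $(J,E_0)$ is independent of $b$. Eve's final view is obtained from $(E_0,b)$ by a random transformation that does not otherwise depend on $W$. Fix a value $e$ of $E_0$, and let $t$ be the posterior probability of $\set L(e)$. If $t\le1/2$, the posterior conditioned on the complement of $\set L(e)$ has all its masses at most $1/A$. By Lemma~\ref{lem:ext}, the leakage given $e$ is then at most $\xi+t$. If $t>1/2$, it is at most $1<2t$. The total leakage is therefore at most $\xi+2\zeta_n\to0$. This proves that $C(\mu,\beta)\ge R$ for all sufficiently small $\beta$.

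\subsubsection*{Codes with a public message}
Take $K=1$ and $m=n$. Alice draws the codebook at random as above, and afterwards announces it together with $b$. Now $V^n\sim P_V^n$ and $X^n\sim P_X^n$ exactly, so~\eqref{eq:local} holds. For any $\beta$, the record is a function of $(Z^n,\Omega)$ that does not depend on the codebook drawn. Let $\Sigma$ be the length of the record, and include the codebook in $E_0$. Theorem~\ref{thm:list} gives $\zeta_n\le(n\mu+1)2^{-cn}$, and the rest of the argument is unchanged. Hence $\Cp(\mu,\infty)\ge R$.

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

\subsubsection*{Achievability}
Let $X\sim\mathcal N(0,P')$ with $P'<P$. Let $U$ be constant, and let $V$ be a finite quantization of $X$ for which $I(V;Y)$ is close to $I(X;Y)$. Put $s=P'/N_2$. For every test channel, the conditional entropy power inequality gives (see~\cite{oohama})
\[
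I(V;T)\le I(X;T)\le\gamma_{\mathrm G}\big(I(Z;T)\big),\qquad
\gamma_{\mathrm G}(r)=\frac12\log\frac{1+s}{1+s2^{-2r}} .
\]
The function $\gamma_{\mathrm G}$ is concave with slope in $[0,1]$. For $\lambda=\gamma_{\mathrm G}'(\mu)$, we therefore have $L_\lambda+\lambda\mu\le\gamma_{\mathrm G}(\mu)$.

Lemma~\ref{lem:robust} and Theorem~\ref{thm:list} allow a real-valued $Z$. So the construction of Appendix~\ref{app:main} achieves every rate below $I(V;Y)-\gamma_{\mathrm G}(\mu)$, apart from the power constraint. The seed can be sent with power at most $P$. By~\eqref{eq:local} and the law of large numbers, the other symbols violate the constraint with probability $o(1)$. Sending zeros in that case changes the error probability and the leakage by $o(1)$. Refining $V$ and letting $P'\to P$ gives~\eqref{eq:gauss}.

\subsubsection*{Converse}
For $\mu=0$, apply Lemma~\ref{lem:attack} with a constant observation for Eve. For $\mu>0$, let $T^*=Z+G$, where $G\sim\mathcal N(0,N_3)$ and $N_3=(P+N_2)/(2^{2\mu}-1)$. Every law of $(W,F,X^n)$ that obeys the power constraint satisfies
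\begin{align}
I(Z^n;T^{*n}|F)&\le n\mu,\label{eq:e1}\\
I(W;Y^n|F)-I(W;T^{*n}|F)&\le\frac n2\left[\log\Big(1+\frac P{N_1}\Big)-\log\Big(1+\frac P{N_2+N_3}\Big)\right]^+ .\label{eq:e2}
\end{align}
The second inequality is the Gaussian wiretap converse~\cite{lh}. Its right-hand side is $n$ times~\eqref{eq:gauss}. It remains to replace $T^*$ by a test channel with finite alphabets.

Let $T'=q'(T^*)$, where $q'$ is a finite interval quantizer. The set of laws of $Z$ with $\mathbb E[Z^2]\le P+N_2$ is weakly compact. On this set $I(Z;T^*)$ is weakly continuous~\cite{wv}, and so is $I(Z;T')$. Along a refining sequence of quantizers that generates the Borel sets, $I(Z;T^*|T')=I(Z;T^*)-I(Z;T')$ decreases to zero. By Dini's theorem, we can choose $q'$ so that this difference is at most $\eta$ on the whole set. The difference is concave in the law of $Z$, and hence
\begin{equation}\label{eq:e3}
I(W;T^{*n}|F)-I(W;T'^n|F)\le\sum_{i=1}^nI(Z_i;T_i^*|T_i')\le n\eta .
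\end{equation}

Now let $T=q'(q(Z)+G)$, where $q$ is a finite quantizer with a small step and a wide range. By Chebyshev's inequality and the boundedness of the density of $G$, the probability $\PP[T\ne T']$ can be made arbitrarily small, uniformly over the same set of laws. By~\eqref{eq:couple}, we can then replace $T'$ by $T$ in $I(W;T'^n|F)$ and in $I(Z^n;T'^n|F)$ at a cost of at most $n\eta$ each.

Eve can compute $q(Z_i)$, so Lemma~\ref{lem:attack} applies with $q(Z)$ as her observation and $T$ as the output of the test channel. Note that $I(q(Z)^n;T^n|F)=I(Z^n;T^n|F)$, and that conditioning on $\set G$ preserves the power constraint. Combining~\eqref{eq:attack} with~\eqref{eq:e1}--\eqref{eq:e3} shows that $R$ exceeds~\eqref{eq:gauss} by at most $4\eta$. Since $\eta$ is arbitrary, the proof is complete.

\end{document}
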